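\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{{\bf k}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\bh}{\bar h}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Hochschild cohomology of a modular smash product via the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marcos and Volkov that compares the
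Hochschild cohomology of a smash product $A\#\kk G$ with the $G$-invariant
Hochschild cohomology of $A$. Here $\kk$ has characteristic $p$, the group $G$
has a normal $p'$-subgroup with cyclic quotient of $p$-power order, and the
spectral sequence relating the two cohomologies has at most two nonzero columns
on its third page. The main step is a formula that writes every class killed by
restriction as a transfer.
\end{abstract}

\section{Introduction}

A basic question about Hochschild cohomology is how it changes when an algebra
is replaced by a skew group algebra. Let a finite group $G$ act on an algebra
$A$ over a field $\kk$, put $AG=A\#\kk G$, and let $M$ be an $AG$-algebra. The
usual tool for this question is the spectral sequence
\begin{equation}\label{spec}
E_2^{i,j}=\Ho^i(G,\HH^j(A,M))\Rightarrow\HH^{i+j}(AG,M),
\end{equation}
for which we refer to \cite{Sanada,Stefan,Negron}. When $|G|$ is invertible in
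$\kk$, it shows that the restriction map
$\Theta:\HH^*(AG,M)\to\HH^*(A,M)^G$ is bijective. In the modular case $\Theta$
can have both a kernel and a cokernel.

Marcos and Volkov \cite{MV} described this kernel and cokernel under two
assumptions. The first is that $\kk$ has characteristic $p$ and $G$ has a normal
$p'$-subgroup with cyclic quotient of order $q$, a power of $p$. The second is
that \eqref{spec} is \emph{$(3,2)$-degenerated}, that is, $E_3^{i,j}=0$ for
$i\ge2$. Their motivation was to compare the trivial extension of an algebra
with its cyclic coverings.

Their main result, \cite[Theorems 12.3 and 13.1]{MV}, is the following. Put
$\AAA=\Im\Theta$ and $X=\Ker\Theta$. Then $X^2=0$, and $\HH^*(A,M)^G$ has an
ideal $W\subset\AAA$ for which
$$
\HH^*(A,M)^G/W\cong(\AAA/W)[x,D]/\langle x^2-a\rangle,
$$
with $D$ a graded derivation and $a\in\AAA/W$. Furthermore, the
$\AAA$-bimodules $X$ and $\operatorname{Coker}\Theta\cong(\AAA/W)[-1]$ have
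filtrations of length $q-1$ with the same quotients in opposite orders. We prove
these statements in their full form as Theorems \ref{structure} and
\ref{filtrations}. The application to trivial extensions
\cite[Theorem 14.4]{MV} is deduced as Theorem \ref{trivext}. We do not revisit
the degeneration criterion and the dimension inequality of
\cite[Sections 9 and 10]{MV}. No result of \cite{MV} is used in the proofs.

The only earlier proof known to us is the original one. It uses the
multiplicative structure of \eqref{spec} and expands powers of $1-\rho$, for a
generator $\rho$ of the cyclic quotient, on cup products. This leads to multiple
sums of binomial coefficients \cite[Lemmas 12.1 and 13.2]{MV}, and the
isomorphisms between the quotients of the filtrations are then built through a
chain of auxiliary choices. Here the Leibniz rule for $\rho-1$ is never
iterated. One application of it shows that $X$ lies in the image of the transfer
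(Lemma \ref{transfer}). After that, the filtrations are compared by an
elementary fact about complexes (Lemma \ref{bockstein}), and the isomorphisms
are given by a single formula. The spectral sequence serves only to state the
hypothesis.

Several ingredients are borrowed. The cochains $m$ and $h$ of Section
\ref{complex}, the filtration of $X$, and the idea that the differential $d_2$
undoes multiplication by $h$ come from \cite{MV}. Lemma \ref{ninety} is the
additive form of Hilbert's Theorem 90 \cite[Chapter VI, \S6]{Lang}. Lemma
\ref{bockstein} is the usual construction of higher Bockstein maps
\cite{Browder}, with $\rho-1$ in place of a prime number; compare \cite{PS} for
covering spaces. Our contribution is Lemma \ref{transfer}, the direct
computations in Section \ref{invariants}, and the resulting reduction to these
classical facts.

\section{The Hochschild complex and $(3,2)$-degeneration}\label{complex}

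In this section we fix the notation and translate the hypothesis into two
equations between cochains. Algebras are unital, and no finiteness of dimension
is assumed before Section \ref{covering}. Elements of graded spaces are taken to
be homogeneous, and $|c|$ is the degree of $c$.

Let $\kk$ have characteristic $p>0$. Let $H$ be a normal subgroup of the finite
group $G$ such that $p\nmid|H|$ and $G/H=\langle\rho\rangle$ has order $q$, a
power of $p$. In $\kk[G/H]$ put
$$
t=\rho-1,\qquad N=1+\rho+\dots+\rho^{q-1}.
$$
Then $N=t^{q-1}$ and $t^q=0$.

Let $G$ act on algebras $A$ and $M$, and let $A\to M$ be an equivariant algebra
homomorphism; in \cite{MV} such an $M$ is called an $A^eG$-module algebra. An
$AG$-algebra, that is, an algebra $M$ with a homomorphism $AG\to M$, gives an
example, with $G$ acting by conjugation. The Hochschild complex $C(A,M)$, where
$C^n(A,M)=\Hom_\kk(A^{\otimes n},M)$, is a differential graded algebra on which
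$G$ acts. We write $\delta$ for its differential and denote the cup product by
juxtaposition. Put
$$
C=C(A,M)^H,\qquad V=\Ho^*(C),\qquad U=\Ho^*(C^\rho).
$$
Since $p\nmid|H|$, we have $V=\HH^*(A,M)^H$ and $V^\rho=\HH^*(A,M)^G$. Also
$C^\rho=C(A,M)^G$, so $U$ is the algebra $\HH^*(A,M)^{G\uparrow}$ of \cite{MV}.
The class of a cocycle $z$ in $V$ is written $[z]$. If $z$ is invariant, its
class in $U$ is written $[z]_\rho$. The operators $t$ and $N$ commute with
$\delta$ and with multiplication by invariant elements, and
\begin{equation}\label{leibniz}
t(cc')=t(c)\,c'+\rho(c)\,t(c')\qquad(c,c'\in C).
\end{equation}

The sequence $E$ is the spectral sequence of the double complex
$\Hom_{\kk G}(Q,C(A,M))$, where $Q$ is a projective resolution of the trivial
module. From the second page on it does not depend on $Q$. We take the periodic
resolution over $\kk[G/H]$, which is projective over $\kk G$. The double complex
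is then $C\xrightarrow{t}C\xrightarrow{N}C\xrightarrow{t}\cdots$.

\begin{lemma}\label{mh}
If $E$ is $(3,2)$-degenerated, then there are $m\in C^0$ and $h\in C^1$ with
\begin{equation}\label{hyp}
Nm=1,\qquad \delta h=0,\qquad th=\delta m.
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, the differential $d_2:(V^1)^\rho\to(V^0)^\rho/NV^0$ sends $[h]$ to
the class of $Ny$, where $th=\delta y$. It is surjective because $E_3^{2,0}=0$.
Hence we can choose $h$ and $y$ so that $Ny=1+Nz$ for a cocycle $z\in C^0$. Put
$m=y-z$.
\end{proof}

The existence of $m$ and $h$ satisfying \eqref{hyp} is what \cite{MV} calls
$(m,h)$-degeneration of $M$. We assume it from now on.

\begin{lemma}\label{ninety}
On $C$ we have $\Ker t=NC$ and $\Ker N=tC$.
\end{lemma}

\begin{proof}
We have $tN=Nt=0$. If $tc=0$, then $c=N(mc)$. For any $c$, the element
$w=\sum_{0\le j<i<q}\rho^i(m)\rho^j(c)$ satisfies
$$
tw=m(Nc-c)-(1-m)c=m\,Nc-c.
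$$
So $Nc=0$ implies $c=-tw$.
\end{proof}

\begin{lemma}\label{smash}
If $M$ is an $AG$-algebra, then $U\cong\HH^*(AG,M)$ as graded algebras.
\end{lemma}

\begin{proof}
Let $P$ be the bar resolution of $AG$ relative to $\kk G$ \cite{Hochschild}, so
that
$$
P_n=(AG)^{\otimes_{\kk G}(n+2)}\cong(AG)^e\otimes_{\kk G}A^{\otimes n}.
$$
Here $(AG)^e$ is a free right $\kk G$-module through
$\alpha\mapsto\alpha\otimes\alpha^{-1}$. Therefore
$$
\Ext^j_{(AG)^e}(P_n,M)\cong\Ext^j_{\kk G}(A^{\otimes n},M)
\cong\Ho^j(G/H,C^n).
$$
For $j=0$ this identifies $\Hom_{(AG)^e}(P,M)$ with $C^\rho$. For $j>0$ these
groups vanish by Lemma \ref{ninety}. So the projection from the ordinary bar
resolution to $P$ induces a quasi-isomorphism $C^\rho\to C(AG,M)$. It is
multiplicative, because the cup products of relative and ordinary cochains are
given by the same formula.
\end{proof}

\section{The algebra of invariant classes}\label{invariants}

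In this section we describe $V^\rho$. Here and in Section \ref{kernel} we use
only that $C$ is a differential graded $\kk$-algebra with an automorphism $\rho$
such that $\rho^q=1$, and that \eqref{hyp} holds.

Let $\Theta:U\to V^\rho$ be induced by the inclusion $C^\rho\subset C$. Put
$$
\AAA=\Im\Theta,\qquad X=\Ker\Theta,\qquad Y=V^\rho/\AAA,\qquad W=NV.
$$
Then $W$ is an ideal of $V^\rho$ contained in $\AAA$, and we write
$\bar\AAA=\AAA/W$. By \eqref{hyp}, the class $\bh=[h]$ lies in $V^\rho$.

\begin{Def}
For a graded algebra $B$ with a graded derivation $D$ of degree one, $B[x,D]$
is the algebra obtained by adjoining to $B$ an element $x$ of degree one subject
to $xb=(-1)^{|b|}bx+D(b)$. For a graded $B$-bimodule $L$, the bimodule $L[-1]$
is $L$ with degrees raised by one and with the right action of $b\in B$
multiplied by $(-1)^{|b|}$.
\end{Def}

\begin{theorem}\label{structure}
We have $\bh^2\in\AAA$, and the formula $D(a)=\bh a-(-1)^{|a|}a\bh$ defines
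graded derivations of $\AAA$ and $\bar\AAA$. The assignment $x\mapsto\bh$ gives
an isomorphism of graded algebras
$$
\bar\AAA[x,D]/\langle x^2-\bh^2\rangle\cong V^\rho/W,
$$
and $a\mapsto a\bh$ gives an isomorphism $\bar\AAA[-1]\cong Y$ of graded
$\AAA$-bimodules.
\end{theorem}

For the proof we need one map. Given $[z]\in V^\rho$, choose $y$ with
$tz=\delta y$. Then $Ny$ is an invariant cocycle, and we put
$$
\partial[z]=[Ny]+W\in\bar\AAA.
$$
Adding a cocycle to $y$ changes $[Ny]$ by an element of $W$. If $z$ is replaced
by $z+\delta e$, then $y$ can be replaced by $y+te$, which leaves $Ny$
unchanged. So $\partial:V^\rho\to\bar\AAA$ is a well defined linear map.

\begin{lemma}\label{partial}
We have $\Ker\partial=\AAA$, and
$\partial(\bh a)=(-1)^{|a|}\partial(a\bh)=a+W$ for $a\in\AAA$.
\end{lemma}

\begin{proof}
For an invariant cocycle $b$ we have $t(hb)=\delta(mb)$ and
$t(bh)=(-1)^{|b|}\delta(bm)$, while $N(mb)=N(bm)=b$. This gives the two
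formulas. Clearly $\partial\AAA=0$.

Let $z$ and $y$ be as above, and put $b=Ny$. Since $N(y-mb)=0$, Lemma
\ref{ninety} gives $y-mb=tw$ for some $w$. Then
$$
t(z-hb-\delta w)=\delta(y-mb-tw)=0,
$$
so $[z]-\bh[b]\in\AAA$. If $\partial[z]=0$, then $[b]\in W$. Hence
$\bh[b]\in W\subset\AAA$, and $[z]\in\AAA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{partial}, $\partial D(a)=0$ for $a\in\AAA$. So the graded
commutator $D$ preserves $\AAA$, and it preserves the ideal $W$.

Next, \eqref{leibniz} gives $t(h^2)=\delta\big(mh-\rho(h)m\big)$. Put
$m_i=\rho^i(m)$ for $0\le i<q$. Then $\sum m_i=1$ and
$\rho^{i+1}(h)-\rho^i(h)=\delta m_i$, whence
$$
\rho^i(h)=h+\sum_{j<i}\delta m_j,\qquad \rho^{i+1}(h)=h-\sum_{j>i}\delta m_j.
$$
It follows that
$$
N\big(mh-\rho(h)m\big)=\sum_{j<i}m_i\,\delta m_j+\sum_{j>i}(\delta m_j)\,m_i
=\delta\Big(\sum_{j<i}m_im_j\Big).
$$
Thus $\partial(\bh^2)=0$, that is, $\bh^2\in\AAA$.

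The homomorphism $\bar\AAA[x,D]/\langle x^2-\bh^2\rangle\to V^\rho/W$ is now
defined. Every element of its source has the form $a+bx$ with $a,b\in\bar\AAA$.
By Lemma \ref{partial}, every element of its target is uniquely of the form
$a+b\bh$. So it is bijective. For the same reason $a\mapsto a\bh$ is a bijection
$\bar\AAA[-1]\to Y$. It is a bimodule map because $D(\AAA)\subset\AAA$.
\end{proof}

\begin{rema}
If $V^\rho$ is graded commutative, then $D=0$, and $\bh^2=0$ when $p\ne2$. This
applies to $M=A$ by \cite{Gerstenhaber}. It also applies to $M=AG$, as noted in
\cite[Corollary 5.2]{MV}. Indeed, regard $f\in\HH^i(A,AG)^G$ and
$g\in\HH^j(A,A\beta)$, where $\beta\in G$, as morphisms in the derived category
of $A$-bimodules. Then $fg=(f\otimes_AA\beta)\circ g$ and
$gf=(-1)^{ij}(A\beta\otimes_Af)\circ g$, and the morphisms in parentheses
coincide because $f$ is fixed by $\beta$.
\end{rema}

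\section{The kernel and the cokernel of $\Theta$}\label{kernel}

We keep the assumptions of Section \ref{invariants} and compare $X$ with $Y$.

\begin{theorem}\label{filtrations}
We have $X^2=0$, so $U$ is a singular extension of $\AAA$ by $X$. There are
filtrations by graded $\AAA$-bimodules
$$
0=X_{q-1}\subset\dots\subset X_0=X,\qquad 0=Y_{q-1}\subset\dots\subset Y_0=Y
$$
with $Y_i/Y_{i+1}\cong X_{q-2-i}/X_{q-1-i}$ for $0\le i\le q-2$. If
$t^iV=V^\rho$ for some $0\le i\le q-1$, then
$$
X_{q-1-i}=0=Y_{i+1}\quad\text{and}\quad X_{q-2-i}=X\cong Y=Y_i,
$$
where $X_{-1}$ means $X$ and $Y_q$ means $0$.
\end{theorem}

The proof uses two lemmas. Define the \emph{transfer} $\tr:V\to U$ by
$\tr[z]=[Nz]_\rho$. It satisfies $\Theta\tr=N$, $\tr t=0$ and
$\tr(v)u=\tr(v\,\Theta u)$ for $v\in V$ and $u\in U$.

\begin{lemma}\label{transfer}
If $c\in C$ and $\delta c$ is invariant, then $tc$ is a cocycle and
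$$
[\delta c]_\rho=\tr\big(\bh\,[tc]\big).
$$
In particular, $X\subset\tr V$.
\end{lemma}

\begin{proof}
We have $\delta tc=t\delta c=0$. By \eqref{leibniz} and \eqref{hyp},
$$
t(hc)=\delta(mc)-m\,\delta c+\rho(h)\,tc.
$$
Applying $N$ gives $\delta c=\delta N(mc)+N\big(\rho(h)\,tc\big)$. Here $N(mc)$
is invariant and $[\rho(h)]=\bh$.
\end{proof}

Put $L_j=\{c\in C\mid t^j\delta c=0\}$ for $0\le j\le q$. For $0\le j\le q-1$
define
$$
F_j=\{[Nc]_\rho\mid c\in L_j\},\qquad
X_j=\{[t^j\delta c]_\rho\mid c\in L_{j+1}\}.
$$
These are graded ideals of $U$, since $L_j$ is stable under multiplication by
invariant cocycles. The inclusions $L_j\subset L_{j+1}$ and
$tL_{j+1}\subset L_j$, together with $C^\rho=NC$, give
$$
\tr V=F_0\subset\dots\subset F_{q-1}=U,\qquad
0=X_{q-1}\subset\dots\subset X_0=X.
$$

\begin{lemma}\label{bockstein}
For $0\le j\le q-2$, the rule $[Nc]_\rho\mapsto[t^j\delta c]_\rho$, where
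$c\in L_{j+1}$, defines a linear bijection $F_{j+1}/F_j\to X_j/X_{j+1}$.
\end{lemma}

\begin{proof}
Both spaces are quotients of $L_{j+1}$. We show that both kernels are equal to
$K=L_j+tL_{j+2}$. They obviously contain $K$. Recall that every invariant
cochain has the form $Ne$.

If $[Nc]_\rho\in F_j$, then $Nc=Nc'+\delta Ne$ with $c'\in L_j$. Lemma
\ref{ninety} gives $c=(c'+\delta e)+tw$ for some $w$. Here $c'+\delta e\in L_j$,
so $tw\in L_{j+1}$ and $w\in L_{j+2}$. Thus $c\in K$.

If $[t^j\delta c]_\rho\in X_{j+1}$, then $t^j\delta c=t^{j+1}\delta w+\delta Ne$
with $w\in L_{j+2}$. The element $w'=w+t^{q-2-j}e$ lies in $L_{j+2}$, and
$c-tw'\in L_j$. Thus $c\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtrations}]
By Lemma \ref{transfer}, $X^2\subset\tr(V)X=\tr(V\,\Theta X)=0$. Hence the $X_j$
are $\AAA$-bimodules.

Consider the map $\eta:U\to Y$ given by $\eta(u)=\bh\,\Theta(u)+\AAA$. By Lemma
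\ref{partial} it is surjective, and its kernel is $\Theta^{-1}(W)=\tr V+X$. By
Lemma \ref{transfer} this kernel is $F_0$. Put $Y_i=\eta(F_{q-1-i})$, so that
$Y_0=Y$ and $Y_{q-1}=0$. For $j=q-2-i$, Lemma \ref{bockstein} gives a bijection
$$
Y_i/Y_{i+1}\longrightarrow X_j/X_{j+1},\qquad
\bh\,[Nc]\longmapsto[t^j\delta c]_\rho\qquad(c\in L_{j+1}).
$$
Both expressions have degree $|c|+1$. If $c$ is replaced by $acb$, where $a$ and
$b$ are invariant cocycles, then each is multiplied by $(-1)^{|a|}[a]$ on the
left and by $[b]$ on the right; for the first expression we use
$D(\AAA)\subset\AAA$. So the $Y_i$ are graded $\AAA$-bimodules, and the
bijection is an isomorphism of such.

Now suppose that $t^iV=V^\rho$. Then $t^{i+1}V=0$. If $i\le q-2$ and
$c\in L_{q-2-i}$, then $[Nc]=t^{i+1}[t^{q-2-i}c]=0$. Hence $Y_{i+1}=0$.

We also have $\Ker(t^k|_V)\subset tV$ for $0\le k\le i$, by induction on $k$.
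Indeed, if $k\ge1$ and $t^kv=0$, then $t^{k-1}v=t^iv'$ for some $v'\in V$, and
$v-t^{i-k+1}v'$ is killed by $t^{k-1}$. By Lemma \ref{transfer}, an element of
$X_{q-1-i}$ has the form $\tr(\bh v)$, where $v=[t^{q-i}c]$ and $c\in L_{q-i}$.
Since $t^iv=0$, we can write $v=tv''$, and then
$\tr(\bh v)=\tr t(\bh v'')=0$. Hence $X_{q-1-i}=0$.

Through the isomorphisms of quotients, $Y_{i+1}=0$ gives $X_{q-2-i}=X$, and
$X_{q-1-i}=0$ gives $Y_i=Y$. For $i\le q-2$ the $i$-th isomorphism therefore
reads $Y\cong X$. For $i=q-1$ both $X$ and $Y$ are zero.
\end{proof}

\section{Coverings of a trivial extension}\label{covering}

In this section we derive the application that motivated \cite{MV}. Let $\RR$ be
a finite dimensional algebra and let $B=T\RR=\RR\oplus\RR^*$ be its trivial
extension, where $\RR^*=\Hom_\kk(\RR,\kk)$. Fix $n\ge1$ divisible by $p$, and
grade $B$ by $\mathbb Z/n$, with $\RR$ in degree $0$ and $\RR^*$ in degree $1$.
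Let $\HH^*(B)_0$ be the cohomology of the complex of Hochschild cochains that
preserve this grading. The $n$-fold covering of $B$ is the algebra
$$
\RR_n=\bigoplus_{j\in\mathbb Z/n}Bp_j,\qquad (bp_i)(b'p_j)=bb'_{i-j}\,p_j,
$$
where $b'_{i-j}$ is the component of $b'$ of degree $i-j$.

The algebra $\RR_n$ is Frobenius with respect to the functional
$(r+u)p_j\mapsto u(1)$, where $r\in\RR$ and $u\in\RR^*$. Its Nakayama
automorphism is $\nu(bp_j)=bp_{j-1}$. We use two known facts.
\begin{itemize}
\item The Nakayama automorphism of a Frobenius algebra acts trivially on its
Hochschild cohomology (\cite[Corollary 2]{Volkov}, \cite[Theorem A]{SA}).
\item If $S$ is a separable subalgebra of $A$, then the inclusion of the
differential graded algebra $C_S(A,A)$ of $S$-relative cochains into $C(A,A)$ is
a quasi-isomorphism \cite{GS}.
\end{itemize}

\begin{theorem}\label{trivext}
There is a graded algebra $\AAA$ such that
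$\HH^*(\RR_n)\cong\AAA[x,0]/\langle x^2\rangle$ and $\HH^*(T\RR)_0$ is a
singular extension of $\AAA$ by $\AAA[-1]$.
\end{theorem}

\begin{proof}
Let $q>1$ be the largest power of $p$ dividing $n$. Put $A=\RR_n$,
$G=\langle\nu\rangle$, $H=\langle\nu^q\rangle$ and $\rho=\nu H$. Let $S$ be the
span of the idempotents $p_j$, and take $C=C_S(A,A)^H$. By the two facts above,
$V=V^\rho=\HH^*(\RR_n)$. In particular, $W=0$.

A relative $k$-cochain of $A$ is the same thing as a family of grading
preserving maps $f_j:B^{\otimes k}\to B$, indexed by the rightmost idempotent
$p_j$ of the argument. The automorphism $\nu$ shifts the index. So $C^\rho$ is
the differential graded algebra of grading preserving cochains of $B$, and
$U=\HH^*(B)_0$. (See \cite{CM} for this identification for general Galois
coverings.)

Put $\chi(j)=1$ if $q\mid j$ and $\chi(j)=0$ otherwise, and define
$$
m=\sum_j\chi(j)p_j,\qquad h\big((r+u)p_j\big)=-\chi(j)\,up_j.
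$$
Then $m,h\in C$, we have $Nm=1$, and $h$ is a derivation. Both $th$ and
$\delta m$ send $(r+u)p_j$ to $\big(\chi(j)-\chi(j+1)\big)up_j$. So \eqref{hyp}
holds. The cup square $h^2$ is zero, because $h$ takes values in a square-zero
ideal, and $D=0$ by graded commutativity. Theorem \ref{structure} now gives the
first assertion. Theorem \ref{filtrations} with $i=0$ gives $X^2=0$ and
$X\cong Y\cong\AAA[-1]$, which is the second.
\end{proof}

\end{document}
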